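# Constructible cosheaves by localization: a short proof of MacPherson's equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curry and Patel proved that constructible cosheaves on a conically stratified space, with values in any bicomplete category, are equivalent to representations of the entrance path category. We give a short, self-contained proof that needs only colimits in the coefficient category. Its geometric input is one explicit triangle and the bisection of an interval. It uses no van Kampen theorem and no triangulation. The main step identifies the entrance path category with a localization of the poset of basic open sets, as Curry and Patel proposed.

## 1. Introduction

Let $X$ be a conically stratified space and $\operatorname{Ent}(X)$ its entrance path category. Let $\operatorname{Csh}_\Omega(X)$ be the category of constructible cosheaves on $X$ with values in $\Omega$. The definitions are those of [CP], recalled in §2.

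**Theorem A.** *For every cocomplete category $\Omega$, the functor*
$$J:\operatorname{Fun}(\operatorname{Ent}(X),\Omega)\to\operatorname{Csh}_\Omega(X),\qquad JM(U)=\operatorname*{colim}_{\operatorname{Ent}(U)}M,$$
*is well defined and is an equivalence.*

For bicomplete $\Omega$ this is the main theorem of Curry and Patel [CP, Theorem 6.1]. We derive it from a statement with no coefficients. Let $\mathcal B$ be the poset of basic open sets, and let $W$ be the set of inclusions between basic opens associated to the same stratum.

**Theorem B.** *The localization $\mathcal B[W^{-1}]$ is equivalent to $\operatorname{Ent}(X)$.*

### Previous work

The equivalence was observed by MacPherson. Treumann [T] published it for sheaves of sets and extended it to stacks. Woolf [W] proved it for sheaves and cosheaves of sets on homotopically stratified sets, by lifting families of paths to étale and branched covers. Curry [C, §11.2] treated vector spaces using a van Kampen theorem.

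The most elementary proof I know in the generality of Theorem A is that of [CP]. It proves a van Kampen theorem for entrance paths by subdividing homotopies. It then builds a cosheaf valued in an auxiliary category of representations and transfers the cosheaf axiom to $\Omega$ along a left adjoint. Finally it constructs an inverse to $J$ from costalks.

Lurie [L, Theorem A.9.3] and Porta–Teyssier [PT] prove deeper, $\infty$-categorical versions for sheaves, with coefficients in spaces and in certain presentable $\infty$-categories respectively. Haine–Porta–Teyssier [HPT] go beyond conical stratifications. On conically *smooth* spaces, $\infty$-categorical localizations of posets of disks are computed by Ayala–Francis–Tanaka [AFT] and Karlsson–Scheimbauer–Walde [KSW]; see also [DHS, §A.2]. We neither use nor reprove these results.

### What is new

The contribution is the proof. The conclusion of [CP] suggests that localizing the poset of open sets should give a "conceptually minimal account" of the equivalence. We carry this out for all the spaces of [CP], with no smoothness assumption and with possibly noncompact links. Three points make the proof short.

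1. **The van Kampen theorem is unnecessary.** A cocone on a category is detected on generating arrows, whatever the relations among them. So the cosheaf axiom for $JM$ requires cutting up paths, but never homotopies. This also removes the auxiliary category and its adjunction.
2. **One triangle suffices locally.** We contract a basic open straight to a point. This replaces the retraction onto a stratum, the triangulated strip, and the further homotopy within the stratum used in [CP, §4].
3. **The inverse is built once, without coefficients.** The unit and counit checks become short calculations in $\mathcal B[W^{-1}]$ and $\operatorname{Ent}(X)$. No costalks or limits are needed.

Several ingredients are borrowed. The formula for $J$ appears in [W, C, CP], and versions of Lemma 1 appear in [W, CP, PT]. Lemma 2 adapts the classical bisection proof of Cousin's lemma. Transport along a chain of open sets is the idea of analytic continuation, which [CP] apply to costalks. Everything we need about these is proved below. The only outside input is elementary category theory, including the universal property of localization.

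The proof occupies §§3–5. Section 6 shows that the result also holds for MacPherson's original notion of homotopy.

## 2. Definitions

**Spaces.** Let $X$ be a space filtered by closed subsets $\varnothing=X^{-1}\subseteq\dots\subseteq X^n=X$. Write $\dim x=d$ if $x\in X^d\setminus X^{d-1}$. The *strata* are the components of the sets $X^d\setminus X^{d-1}$.

The cone on a space $L$ is $C(L)=\{\star\}\cup(L\times(0,\infty))$. Here $L\times(0,\infty)$ is an open subspace, and the sets $\{\star\}\cup(L\times(0,\varepsilon))$ form a neighbourhood basis at $\star$.

An open set $V\subseteq X$ is *basic* if it has a filtration-preserving chart $V\cong\mathbb R^d\times C(L)$ for some filtered space $L$. In such a chart,
$$\dim(v,\star)=d,\qquad \dim(v,\ell,r)=d+1+\dim\ell .$$
We call the points $(v,\star)$ the *centres* of $V$. They are the points of least dimension in $V$, and they lie in a single stratum, the stratum *associated* to $V$. If $x$ is a centre of $V$, we call $V$ a *star* of $x$.

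The space $X$ is *conically stratified* if every point has a star. In [CP] it is also required that $X$ be Hausdorff and that $L$ have formal dimension $n-d-1$. These conditions may be imposed throughout, but play no role.

Two facts are immediate, the first by shrinking and rescaling a chart.

* **(S1)** The stars of $x$ form a neighbourhood basis at $x$.
* **(S2)** If $V$ is a star of $x$, and $y\in V$ satisfies $\dim y\le\dim x$, then $V$ is a star of $y$.

By (S2), an inclusion of basic opens belongs to $W$ exactly when the two sets have a common centre.

**Cosheaves.** An open cover $\mathcal U$ of an open set $U$ is *complete* if the intersection of any two members is a union of members. Order $\mathcal U$ by inclusion. A functor $F:\operatorname{Open}(X)\to\Omega$ is a *cosheaf* if $\operatorname{colim}F|_{\mathcal U}\to F(U)$ is an isomorphism for every $U$ and every complete cover $\mathcal U$ of $U$. It is *constructible* if it sends $W$ to isomorphisms. Morphisms of cosheaves are natural transformations.

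**Entrance paths.** An *entrance path* is a continuous map $\alpha:[0,1]\to X$ such that $\dim\alpha(t)$ is non-increasing. Call it *simple* if $\dim\alpha(t)$ is constant on $[0,1)$. Each set $\alpha^{-1}(X^k)$ is empty or of the form $[a,1]$, so every entrance path can be cut into finitely many simple ones. We suppress the auxiliary subdivision of $[0,1]$ recorded in [CP]; as there, a path may be cut at any time.

Let $\Delta=[v_0,v_1,v_2]$. An *elementary triangle* is a continuous map $h:\Delta\to X$ such that:

* its edges $h_{01},h_{12},h_{02}$ are entrance paths;
* $\dim\circ h$ is constant on $\Delta\setminus[v_1,v_2]$ and constant on $[v_1,v_2)$;
* its image lies in a star of $h(v_2)$.

These are the elementary homotopies of [CP]. The category $\operatorname{Ent}(X)$ has the points of $X$ as objects. Its morphisms are the classes $[\alpha]$ of entrance paths under the equivalence relation generated by two moves: reparametrization, and replacing a subpath "$h_{01}$ followed by $h_{12}$" with $h_{02}$. Composition is concatenation, written from right to left. Constant paths give the identities.

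**Localization.** The category $\mathcal B[W^{-1}]$ has the same objects as $\mathcal B$. Its morphisms are composites of inclusions, written $(V\subseteq V')$, and inverses of inclusions in $W$. Its universal property [GZ, I.1] identifies $\operatorname{Fun}(\mathcal B[W^{-1}],\Omega)$ with the full subcategory $\operatorname{Fun}_W(\mathcal B,\Omega)$ of functors $\mathcal B\to\Omega$ that invert $W$.

## 3. Two lemmas

**Lemma 1.** *Let $V$ be a star of $z$ and let $x\in V$. There is an entrance path in $V$ from $x$ to $z$, and all such paths define the same morphism of $\operatorname{Ent}(X)$.*

*Proof.* Choose a chart with $z=(0,\star)$. For $0<s\le1$ put
$$s\cdot(v,\ell,r)=(sv,\ell,sr),\qquad s\cdot(v,\star)=(sv,\star),$$
and put $0\cdot p=z$ for all $p\in V$. By the definition of the cone topology, this is a continuous map $[0,1]\times V\to V$. It preserves $\dim$ when $s>0$. Hence $\rho_p(s)=(1-s)\cdot p$ is an entrance path in $V$ from $p$ to $z$.

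Let $\alpha$ be a simple entrance path in $V$ from $p$ to $q$. The map $(s,t)\mapsto(1-s)\cdot\alpha(t)$ is constant on the side $s=1$ of the unit square. It therefore descends to a continuous map $h:\Delta\to V$, given by
$$h\big((1-s)(1-t)\,v_0+(1-s)t\,v_1+s\,v_2\big)=(1-s)\cdot\alpha(t).$$
The function $\dim\circ h$ equals $\dim p$ off $[v_1,v_2]$ and equals $\dim q$ on $[v_1,v_2)$. So $h$ is an elementary triangle with edges $\alpha,\rho_q,\rho_p$, and
$$[\rho_q]\,[\alpha]=[\rho_p].$$
By concatenation, this identity holds for every entrance path $\alpha$ in $V$ from $p$ to $q$. Take $p=x$ and $q=z$. Since $\rho_z$ is constant, $[\alpha]=[\rho_x]$. ∎

A *chain* for an entrance path $\alpha$ is a subdivision $0=t_0<\dots<t_m=1$ together with sets $V_1,\dots,V_m$ such that
$$V_i\text{ is a star of }\alpha(t_i)\quad\text{and}\quad\alpha([t_{i-1},t_i])\subseteq V_i .$$
Chains for the restriction of $\alpha$ to a closed subinterval are defined in the same way. Chains on adjacent intervals can be joined.

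**Lemma 2.** *Let $\mathcal U$ be a family of open sets whose union contains the entrance path $\alpha$. Then $\alpha$ has a chain in which each $V_i$ lies in a member of $\mathcal U$.*

*Proof.* Suppose not. If an interval has no such chain, then one of its two halves has none. Repeated bisection gives nested intervals $[a_k,b_k]$ with no such chain, shrinking to a point $t$.

By (S1), some star $V$ of $\alpha(t)$ lies in a member of $\mathcal U$. For large $k$ we have $\alpha([a_k,b_k])\subseteq V$. Since $b_k\ge t$, we have $\dim\alpha(b_k)\le\dim\alpha(t)$, so $V$ is a star of $\alpha(b_k)$ by (S2). Thus $V$ alone is a chain of the required kind on $[a_k,b_k]$, a contradiction. ∎

## 4. Proof of Theorem B

### Step 1. From open sets to paths

Choose a centre $c(V)$ of each $V\in\mathcal B$. For $x\in V$, let $e_{x,V}:x\to c(V)$ be the morphism given by Lemma 1. Put $c(V\subseteq V')=e_{c(V),V'}$. The uniqueness in Lemma 1 shows that $c:\mathcal B\to\operatorname{Ent}(X)$ is a functor and that
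$$c(V\subseteq V')\,e_{x,V}=e_{x,V'},\tag{1}$$
$$e_{y,V}\,[\alpha]=e_{x,V}\quad\text{for every entrance path }\alpha:x\to y\text{ in }V.\tag{2}$$

If $V$ is a star of $x$, then $e_{x,V}$ is invertible. Indeed, Lemma 1 supplies a path in $V$ from $c(V)$ to $x$ and shows that both composites are identities. Applying (1) to a common centre $x$ of $V$ and $V'$ shows that $c$ inverts $W$. So it induces a functor
$$c:\mathcal B[W^{-1}]\to\operatorname{Ent}(X).$$

### Step 2. From paths to open sets

Choose a star $O_x$ of each point $x$. For a basic open $V\ni x$, choose a star $P$ of $x$ inside $O_x\cap V$, and define a morphism of $\mathcal B[W^{-1}]$ by
$$j_{x,V}=(P\subseteq V)\,(P\subseteq O_x)^{-1}:\ O_x\to V.$$
Replacing $P$ by a smaller star of $x$ does not change this morphism. By (S1), any two choices of $P$ contain a third, so $j_{x,V}$ is independent of $P$. It is invertible if $V$ is a star of $x$, and it satisfies
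$$(V\subseteq V')\,j_{x,V}=j_{x,V'}.\tag{3}$$

Let $\kappa=(t_i,V_i)$ be a chain for an entrance path $\alpha:x\to y$, and put $x_i=\alpha(t_i)$. Define
$$T(\kappa)=\tau_m\cdots\tau_1:\ O_x\to O_y,\qquad \tau_i=j_{x_i,V_i}^{-1}\;j_{x_{i-1},V_i}.$$
Suppose a basic open $V$ contains every $V_i$. Then (3) gives $j_{x_i,V}\,\tau_i=j_{x_{i-1},V}$ for each $i$, and hence
$$j_{y,V}\,T(\kappa)=j_{x,V}.\tag{4}$$

*The morphism $T(\kappa)$ depends only on $\alpha$.* Let $\kappa'=(t'_k,V'_k)$ be another chain for $\alpha$. Cut $[0,1]$ at the division points of both chains. Each resulting interval lies in some $[t_{i-1},t_i]\cap[t'_{k-1},t'_k]$, so by Lemma 2 it has a chain whose stars all lie in $V_i\cap V'_k$. Join these chains to form a chain $\lambda$ for $\alpha$. The part $\lambda_i$ of $\lambda$ over $[t_{i-1},t_i]$ has all its stars in $V_i$, so (4) gives $T(\lambda_i)=\tau_i$. Therefore $T(\lambda)=T(\kappa)$. By symmetry, $T(\lambda)=T(\kappa')$.

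Chains exist by Lemma 2, so we may write $T(\alpha)$. Chains can be reparametrized and joined, so $T$ is invariant under reparametrization and takes concatenation to composition. Using a chain with one term, we get
$$T(\alpha)=j_{y,V}^{-1}\,j_{x,V}\quad\text{if }\alpha:x\to y\text{ lies in a star }V\text{ of }y.\tag{5}$$
By (5), $T$ sends constant paths to identities. It also agrees on the two routes around an elementary triangle, because they have the same endpoints and lie in one star of their final point. Thus $T(x)=O_x$ and $T[\alpha]=T(\alpha)$ define a functor
$$T:\operatorname{Ent}(X)\to\mathcal B[W^{-1}].$$

### Step 3. The functors are mutually quasi-inverse

The morphisms $j_{c(V),V}:Tc(V)\to V$ are invertible. By (5) and (3),
$$j_{c(V'),V'}\;Tc(V\subseteq V')=j_{c(V),V'}=(V\subseteq V')\,j_{c(V),V}.$$
So they are natural for inclusions, and hence also for the inverses of inclusions in $W$. This gives $Tc\cong\mathrm{id}$.

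The morphisms $u_x=e_{x,O_x}:x\to cT(x)$ are invertible. With $P$ as in the definition of $j_{x,V}$, two uses of (1) give
$$c(j_{x,V})\,u_x=c(P\subseteq V)\,e_{x,P}=e_{x,V}.$$
If $\alpha:x\to y$ lies in a star $V$ of $y$, then (5) and (2) give
$$cT[\alpha]\;u_x=c(j_{y,V})^{-1}\,e_{x,V}=c(j_{y,V})^{-1}\,e_{y,V}\,[\alpha]=u_y\,[\alpha].$$
Such paths generate $\operatorname{Ent}(X)$ by Lemma 2. So $u$ is natural, and $\mathrm{id}\cong cT$. ∎

## 5. Proof of Theorem A

**Restriction to basic opens is fully faithful.** Let
$$R:\operatorname{Csh}_\Omega(X)\to\operatorname{Fun}_W(\mathcal B,\Omega)$$
be restriction. The basic opens inside an open set $U$ form a complete cover of $U$. So every cosheaf satisfies
$$F(U)=\operatorname*{colim}_{V\in\mathcal B,\ V\subseteq U}F(V),$$
naturally in $U$. Hence every natural transformation $RF\to RF'$ extends uniquely to $F\to F'$.

**The functor $J$.** Let $M:\operatorname{Ent}(X)\to\Omega$ be a functor and $A$ an object of $\Omega$. Call a family of morphisms $(f_x:M(x)\to A)_{x\in U}$ *flat on $U$* if
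$$f_y\,M[\alpha]=f_x\quad\text{for every entrance path }\alpha:x\to y\text{ in }U.$$
By the definition of a colimit, a morphism $JM(U)\to A$ is exactly a flat family on $U$. Composition with $JM(U)\to JM(U')$ is restriction of families from $U'$ to $U$.

**$JM$ is a cosheaf.** Let $\mathcal U$ be a complete cover of $U$. A cocone from $JM|_{\mathcal U}$ to $A$ consists of a flat family on each member of $\mathcal U$, compatibly with inclusions of members. If $x$ lies in two members, then it lies in a third member contained in both, so the two families agree at $x$. A cocone is therefore a single family $(f_x)_{x\in U}$ that is flat on every member of $\mathcal U$.

By Lemma 2, every entrance path in $U$ can be cut into finitely many pieces, each lying in a member of $\mathcal U$. So a family is flat on every member exactly when it is flat on $U$. Thus cocones to $A$ correspond bijectively to morphisms $JM(U)\to A$. This is the cosheaf axiom.

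**$JM$ restricts to $Mc$.** Let $V\in\mathcal B$. By (2), the morphisms $M(e_{x,V}):M(x)\to Mc(V)$ form a flat family on $V$. Every flat family on $V$ factors through this one, as
$$f_x=f_{c(V)}\,M(e_{x,V}).$$
The factorization is unique because $e_{c(V),V}=\mathrm{id}$. Hence this family defines an isomorphism $JM(V)\to Mc(V)$. It is natural in $M$ by construction, and in $V$ by (1). Since $c$ inverts $W$, the cosheaf $JM$ is constructible.

**Conclusion.** We have functors
$$\operatorname{Fun}(\operatorname{Ent}(X),\Omega)\xrightarrow{\ J\ }\operatorname{Csh}_\Omega(X)\xrightarrow{\ R\ }\operatorname{Fun}_W(\mathcal B,\Omega).$$
Their composite is isomorphic to $M\mapsto Mc$, which is an equivalence by §4. So the fully faithful functor $R$ is essentially surjective. Therefore $R$ is an equivalence, and so is $J$. ∎

## 6. Complement: arbitrary homotopies

MacPherson identified two entrance paths whenever they are homotopic through entrance paths. The same two lemmas show that this gives the same category. So the brevity of the proof does not depend on the special form of the relation in [CP].

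**Proposition.** *Two entrance paths define the same morphism of $\operatorname{Ent}(X)$ if and only if they are homotopic, with fixed endpoints, through entrance paths.*

*Proof.* A reparametrization is homotopic to the identity by linear interpolation. For an elementary triangle $h$, move a point $w$ linearly from $v_1$ to the midpoint of $[v_0,v_2]$, and apply $h$ to the broken line $v_0\,w\,v_2$. For $w\ne v_1$, this line meets $[v_1,v_2]$ only at its final point, so its image is an entrance path. Hence both generating moves are homotopies through entrance paths.

Conversely, fix an entrance path $\alpha$ and a chain $(t_i,V_i)_{i\le m}$ for it. For $0<i<m$, choose a star $P_i\subseteq V_i\cap V_{i+1}$ of $\alpha(t_i)$. Let $\beta$ be an entrance path with the same endpoints as $\alpha$, such that
$$\beta([t_{i-1},t_i])\subseteq V_i\quad(1\le i\le m),\qquad \beta(t_i)\in P_i\quad(0<i<m).\tag{6}$$
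By Lemma 1, choose entrance paths $r_i$ in $P_i$ from $\beta(t_i)$ to $\alpha(t_i)$ for $0<i<m$. Let $r_0$ and $r_m$ be constant. Write $\alpha_i$ and $\beta_i$ for the restrictions to $[t_{i-1},t_i]$. Lemma 1, applied in $V_i$, gives
$$[r_i]\,[\beta_i]=[\alpha_i]\,[r_{i-1}].$$
Combining these equations for $i=1,\dots,m$ yields $[\beta]=[\alpha]$.

Now let $(H_s)_{s\in[0,1]}$ be a homotopy through entrance paths with fixed endpoints, and take $\alpha=H_{s_0}$. By compactness of the intervals $[t_{i-1},t_i]$, the path $\beta=H_s$ satisfies (6) for all $s$ near $s_0$. So $s\mapsto[H_s]$ is locally constant, and hence constant. ∎
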